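# Existence and instability of embedded solitons in the third-order nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the third-order nonlinear Schrödinger equation has infinitely many continuous families of $N$-hump embedded solitons for every $N\ge2$, and no single-hump soliton near the integrable limit. We locate the double-hump families asymptotically and show that all those close enough to this limit are linearly and nonlinearly unstable. The unstable eigenvalue is exponentially small, and we derive its leading term.

## I. INTRODUCTION

An optical pulse keeps its shape in a fiber when the Kerr nonlinearity cancels the broadening caused by dispersion. In the nonlinear Schrödinger (NLS) equation this balance gives the sech soliton. For very short pulses the next dispersive term matters, and the envelope obeys

$$i\phi_x+\phi_{tt}+|\phi|^2\phi=i\beta\phi_{ttt}.\tag{1}$$

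Here $x$ is distance, $t$ is time, and we may take $\beta>0$. Because the dispersion relation is cubic, every solitary wave of (1) resonates with a linear wave. Such a wave is called an embedded soliton [1].

Pal, Ali and Talukdar [2] treated (1) with a single-hump trial function. They obtained a continuous family of approximate solitons and argued that these are fully stable, since a perturbed member can settle on a neighbouring one. More detailed knowledge comes from formal asymptotics and computation. A single hump radiates an exponentially small tail [3,4], whose emission has recently been measured in simulations [5]. Bound states of several humps were found in [6,7] and constructed formally by Calvo and Akylas [8]. The double humps were first reported to be weakly unstable [7,9]. Yang and Akylas [10] then showed that a gauge transformation turns each of them into a continuous family, and concluded from numerical evidence that all these families are linearly stable. The stable single humps of [11] require nonlinear terms that are absent from (1). To our knowledge, neither the existence of a soliton of (1) nor its stability type has been proved.

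We settle existence, and the stability of the double humps, near the NLS limit. For $\epsilon,g>0$ put

$$\begin{gathered}\phi=\sqrt{2g}\,\eta\,e^{i(\kappa t+\Lambda x)}\psi(\xi,s),\qquad \xi=g\eta^2x,\qquad s=\eta(t-vx),\\ \eta=\frac{\epsilon g}{\beta},\quad \kappa=\frac{g-1}{3\beta},\quad \Lambda=g\eta^2-\kappa^2-\beta\kappa^3,\quad v=\frac{(1-3\epsilon^2)g^2-1}{3\beta}.\end{gathered}\tag{2}$$

Then (1) becomes

$$i\psi_\xi=P\psi-2|\psi|^2\psi,\qquad P=P_\epsilon=(1-i\epsilon\partial_s)(1-\partial_s^2).\tag{3}$$

By a *soliton* we mean a nonzero solution $U\in H^1(\mathbb R)$ of

$$PU=2|U|^2U,\tag{4}$$

and by its *humps* the components of the set $\{|U|>1/2\}$. Since $g$ is free, each soliton gives a continuous family of solutions of (1). This is the gauge freedom of [10]. We prove that there are constants $\epsilon_0>0$ and $\Gamma\ge151/48$, the latter defined by the recursion (21), for which the following hold.

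**(A)** For each $\epsilon<\epsilon_0$ there is at most one soliton up to translation and phase, and it has at least two humps. A single hump leaves a tail of amplitude

$$\delta=(2\pi\Gamma+o(1))\,\epsilon^{-1}e^{-\pi/(2\epsilon)}.\tag{5}$$

**(B)** Double-hump solitons exist at a decreasing sequence of values $\epsilon_n$ with

$$\epsilon_n^{-1}=\sqrt{2n}+\pi^{-1}\ln(\pi\Gamma n)+o(1).\tag{6}$$

For all large $n$, the interval $(\epsilon_{n+1},\epsilon_n)$ contains, for every $N\ge3$, a value of $\epsilon$ with an $N$-hump soliton.

**(C)** The linearization of (3) about any double-hump soliton with $\epsilon<\epsilon_0$ has an exponentially decaying eigenfunction whose eigenvalue satisfies

$$\operatorname{Re}\lambda=\frac{3}{\sqrt2}\,\delta\,(1+O(\epsilon)),\qquad \operatorname{Im}\lambda=\frac{\sqrt2\,\delta}{\epsilon}(1+O(\epsilon)).\tag{7}$$

Some arbitrarily small $H^1$ perturbations move a fixed distance away from the soliton's whole continuous family.

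We use three established methods. Section III uses complex matching and the relation between a Stokes constant and late series coefficients; see [12–14] for related equations. The hump-to-hump map of Sec. IV is in the spirit of [8,15]. Section V uses a reduction of the kind developed for multipulses in [16]. Throughout, $\epsilon$ is small and $C$ denotes constants independent of $\epsilon$.

## II. MODAL DESCRIPTION OF THE THIRD-ORDER NLS EQUATION

For any function $U(s)$ define $X=X[U]=(a,b,c)$, with norm $|X|=|a|+|b|+|c|$, by

$$U=a+b+c,\qquad U'=a-b-ic/\epsilon,\qquad U''=a+b-c/\epsilon^2.\tag{8}$$

If $PU=F$ and $\mu=\epsilon/(1+\epsilon^2)$, then

$$a'=a-\frac{F}{2(1-i\epsilon)},\qquad b'=-b+\frac{F}{2(1+i\epsilon)},\qquad c'=-\frac{ic}{\epsilon}+i\mu F.\tag{9}$$

The two first integrals of (4) combine into the complex quantity

$$I=4(1-i\epsilon)a\bar b+\sigma|c|^2-|U|^4,\qquad \sigma=(1+i\epsilon)(1+\epsilon^2)\epsilon^{-2}.\tag{10}$$

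Indeed, for any smooth $U$, (9) gives

$$I'=2\operatorname{Re}(f\bar U')-2i\operatorname{Im}(f\bar U),\qquad f=PU-2|U|^2U.\tag{11}$$

Equation (4) is invariant under the reflection $U(s)\to\overline{U(-s)}$, which sends $(a,b,c)$ to $(\bar b,\bar a,\bar c)$. A solution that decays exponentially at $-\infty$ is therefore a soliton if at some point, after a phase rotation,

$$a=\bar b,\qquad c\in\mathbb R.\tag{12}$$

Integration of (9) from $-\infty$ defines a right inverse of $P$,

$$\mathcal K_\epsilon F(s)=\int_0^\infty K_\epsilon(\tau)F(s-\tau)\,d\tau,\qquad K_\epsilon(\tau)=-\frac{e^{\tau}}{2(1-i\epsilon)}+\frac{e^{-\tau}}{2(1+i\epsilon)}+i\mu e^{-i\tau/\epsilon}.\tag{13}$$

A soliton solves a linear equation with the integrable potential $2|U|^2$. By Levinson's theorem [17], that equation has a basis of solutions asymptotic to $e^{\pm s}$ and $e^{-is/\epsilon}$ at $-\infty$. Hence $U=\text{const}\cdot e^s+\mathcal K_\epsilon(2|U|^2U)$ and $I=0$. This Volterra equation determines $U$ up to translation and phase. Applying this uniqueness to the reflected soliton shows that every soliton satisfies (12) somewhere.

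We now construct the decaying solution for complex $s$. Replace $\bar U$ by an independent function $V$, so that $P_\epsilon U=2U^2V$ and $P_{-\epsilon}V=2V^2U$. With $S=\operatorname{sech}s$, put

$$U_1=S+\tfrac32i\epsilon S',\qquad V_1=S-\tfrac32i\epsilon S'.$$

From $S-S''=2S^3$ we get $2U_1^2V_1-PU_1=\epsilon^2[\tfrac92S'^2U_1-3(S^3)'']$, and similarly for $V_1$. Call this pair of residuals $f_0$.

Let $d(s)$ be the smaller of $1$ and the distance from $s$ to the poles $i\pi/2+i\pi\mathbb Z$. Let $\Omega$ be the half-plane $\operatorname{Re}s<\epsilon$ with squares of half-side $R\epsilon$ about the poles removed, where $R\ge2$. Leftward rays stay in $\Omega$, and $d(s-\tau)\asymp\min(1,d(s)+\tau)$. For analytic functions on $\Omega$ put $\|f\|_k=\sup d^ke^{-3\operatorname{Re}s}|f|$. Then $\|f_0\|_5\le C\epsilon^2$.

For $r=(U-U_1,V-V_1)$ we solve

$$r=\mathcal K(f_0+W_0r+Z(r)),\qquad \mathcal K=\mathcal K_\epsilon\oplus\mathcal K_{-\epsilon},\qquad W_0=2S^2\begin{pmatrix}2&1\\1&2\end{pmatrix},\tag{14}$$

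where $Z$ collects the remaining terms and $Z(0)=0$. On the ball $\|r\|_3\le M\epsilon^2$, the Lipschitz constant of $Z$ from $\|\cdot\|_3$ to $\|\cdot\|_5$ is at most $C(R^{-1}+MR^{-2}+M^2R^{-4})$.

Let $\mathcal K_0$ have kernel $-\sinh\tau$. Since $K_{\pm\epsilon}=-\sinh\tau+O(\epsilon e^\tau)$,

$$\|\mathcal K_0f\|_3\le C\|f\|_5,\qquad \|(\mathcal K-\mathcal K_0)f\|_3\le CR^{-1}\|f\|_5 .$$

The operator $1-\partial_s^2-W_0$ diagonalizes into

$$L_+=1-\partial_s^2-6S^2,\qquad L_-=1-\partial_s^2-2S^2,$$

whose exponents at a pole are $-2,3$ and $-1,2$. Its Volterra kernel is therefore bounded by $Ce^\tau d(s-\tau)^3d(s)^{-2}$. The corresponding operator $\mathcal G$ obeys $\|\mathcal Gf\|_3\le C\|f\|_5$, so $(1-\mathcal K_0W_0)^{-1}=1+\mathcal GW_0$ is bounded in $\|\cdot\|_3$. These constants do not depend on $R$. After this inversion, (14) is a contraction if first $M$ and then $R$ are fixed large. Uniqueness gives $V(s)=\overline{U(\bar s)}$ and $U(s+i\pi)=-U(s)$.

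On the real axis, (13) shows that $r$ has modal components $a,b=O(\epsilon^2e^{3s})$ and $c=O(\epsilon^3e^{3s})$. The function $U_1$ satisfies (12) at $s=0$, and $(|a|-|b|)'=-1+O(\epsilon)$ for $|s|<\epsilon$. A translation and a rotation of size $O(\epsilon^2)$ therefore make $a(0)=\bar b(0)$.

Call this normalized solution $U^-$, and its reflection $U^+(s)=V^-(-s)$. Both depend continuously on $\epsilon$. For $\operatorname{Re}s<\epsilon/2$ and $d\ge2R\epsilon$,

$$|U^--U_1|+|V^--V_1|\le C\epsilon^2d^{-3}.\tag{15}$$

For real $s\le0$, (8) and (9) give

$$\begin{gathered}|U^--U_1|+|(U^--U_1)'|\le C\epsilon^2e^s,\qquad |\partial_s^kU^-|\le Ce^s\quad(k\le3),\\ a^-=\tfrac12(S+S')+O(\epsilon e^s),\qquad |b^-|+\epsilon^{-2}|c^-|\le Ce^{3s}.\end{gathered}\tag{16}$$

The reflected bounds hold for $U^+$.

## III. AMPLITUDE OF THE RADIATION TAIL

By the normalization, the two solutions differ at the origin only in the resonant mode:

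$$X^-(0)-X^+(0)=(0,0,i\delta),\qquad \delta:=2\operatorname{Im}c^-(0).\tag{17}$$

To find $\delta$, follow $\Delta U=U^--U^+$ and $\Delta V=V^--V^+$ along $s=iy$, with $0\le y\le\pi/2-2R\epsilon$. Variation of constants gives

$$\Delta U(iy)=i\delta e^{y/\epsilon}+i\int_0^yK_\epsilon(i(y-y'))\,\Delta(2U^2V)(iy')\,dy'.$$

The equation for $\Delta V$ has kernel $K_{-\epsilon}$ and free term $-i\delta e^{-y/\epsilon}$. We have $|K_{\pm\epsilon}(i\tau)|\le C\epsilon e^{\tau/\epsilon}$, and the differences of the cubic terms are at most $Cd^{-2}(|\Delta U|+|\Delta V|)$.

Put $p=(\pi/2-y)/\epsilon$ and $\Theta_\epsilon=\epsilon e^{\pi/(2\epsilon)}\delta$. Since $\epsilon\int_0^yd^{-2}\le C/p$, Gronwall's inequality yields

$$\epsilon\Delta U=i\Theta_\epsilon e^{-p}(1+O(p^{-1})),\qquad \epsilon\Delta V=\Theta_\epsilon e^{-p}\,O(p^{-1}+e^{-2y/\epsilon}).\tag{18}$$

Comparison with (15) at a fixed large $p$ shows that $\Theta_\epsilon$ is bounded. Above the pole, antiperiodicity gives $\Delta U(i\pi/2+i\epsilon p)=-\overline{\Delta V(i\pi/2-i\epsilon p)}$, and the same with $U$ and $V$ exchanged.

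Let $\Theta$ be any limit point of $\Theta_\epsilon$ as $\epsilon\to0$. By (15) and Montel's theorem, $\epsilon(U^\pm,V^\pm)(i\pi/2-i\epsilon\zeta)$ converge along a subsequence on $\{|\zeta|>2R,\ \pm\operatorname{Im}\zeta>-1/2\}$. The limits $(u^\pm,v^\pm)$ satisfy

$$u''+u'''=2u^2v,\qquad v''-v'''=2v^2u,\tag{19}$$

with $u=\zeta^{-1}+\frac32\zeta^{-2}+O(\zeta^{-3})$ and $v=\zeta^{-1}-\frac32\zeta^{-2}+O(\zeta^{-3})$. By (18), the jump $u^--u^+$ equals $i\Theta e^{-p}(1+O(1/p))$ at $\zeta=p>0$, and is $O(e^{-p}/p)$ at $\zeta=-p$.

Apply Cauchy's formula to $u^+$ and $u^-$ in the upper and lower halves of $|\zeta|>3R$, and add. This represents $u^\pm$ as

$$\frac1{2\pi i}\int_{|p|>3R}\frac{u^-(p)-u^+(p)}{\zeta-p}\,dp$$

plus a Cauchy integral over the circle. Hence $u^\pm\sim\sum A_n\zeta^{-n-1}$ in closed sectors avoiding the real axis, with

$$A_n=\frac{\Theta}{2\pi}\,n!+O((n-1)!).\tag{20}$$

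The functions $v^\pm$ have expansions for the same reason.

These expansions may be differentiated and inserted in (19). At order $n\ge2$ the two new coefficients are multiplied by a matrix with the nonzero eigenvalues $(n+1)(n+2)-6$ and $(n+1)(n+2)-2$. So the series are unique. The symmetry $(u,v)(\zeta)\to-(v,u)(-\zeta)$ then shows that $v$ has coefficients $(-1)^nA_n$. Thus $A_0=1$ and

$$(n+1)(n+2)(A_n-nA_{n-1})=2\sum_{k=0}^nB_kA_{n-k},\qquad B_k=\sum_{j=0}^k(-1)^jA_jA_{k-j}.\tag{21}$$

By (20), $\gamma_n=A_n/n!$ has a limit $\Gamma$, and $\Theta=2\pi\Gamma$ for every limit point. This proves (5), apart from the positivity of $\Gamma$.

The first values are $\gamma_0,\dots,\gamma_3=1,\frac32,\frac{21}8,\frac{151}{48}$. Put $q_k=\binom{2k}{k}/k$. We show by induction that $\gamma_{k-1}\le\gamma_k\le q_k$. This holds for $k\le3$, since $q_1,q_2,q_3=2,3,\frac{20}3$.

Assume it for $k<n$, where $n\ge4$. The ratio $\binom kj/k$ is nondecreasing in $k$, so $\binom kj\ge kq_j/2$ for $k\ge2j$. Consequently

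$$A_jA_{k-j}\le\frac2k\,k!\,\gamma_{k-1}\qquad(0<j<k\le n).\tag{22}$$

Now $B_k=0$ for odd $k$, while (22) gives $|B_k-2A_k|\le k!\gamma_{k-1}$ for even $k$ with $2\le k\le n$. In particular $0\le B_k\le3A_k$ for $0<k<n$.

The right side of (21), divided by $n!$, is thus at least $2\gamma_n$ for odd $n$ and at least $6\gamma_n-2\gamma_{n-1}$ for even $n$. Either bound forces $\gamma_n\ge\gamma_{n-1}$. By (22) the same quantity is then at most $2(1+3+3)\gamma_n$. Therefore

$$\gamma_n\le(1-\tfrac{14}{30})^{-1}\gamma_{n-1}<2q_{n-1}\le q_n.$$

This completes the induction and gives $\Gamma\ge151/48$. In particular $\delta>0$.

## IV. PARAMETERS OF THE MULTI-HUMP SOLITONS

We say that a solution with $I=0$ has a hump with *label* $z\in\mathbb C$ if, after a translation and a rotation,

$$a(0)=\bar b(0),\qquad c(0)=c^+(0)+i\delta z,\qquad |X(0)-X^+(0)|\le C_0\delta.\tag{23}$$

The constant $C_0\ge1$ is fixed below. The label measures the radiation leaving the hump. By (17), the first hump of $U^-$ has label $1$, and (12) holds at the centre of a hump when $\operatorname{Re}z=1/2$.

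Suppose that $1/2\le|z|\le2$. Put $\rho=\delta|z|/\epsilon$ and $T_0=\ln(4/\rho)$. Then $\rho$ is exponentially small and $T_0=O(1/\epsilon)$.

*From a hump to the middle of the gap.* Let $\Delta=X-X^+$. We claim that for a suitable $M\ge C_0$,

$$|\Delta(s)|\le M(\delta+\rho^2e^s),\qquad 0\le s\le T_0+1.\tag{24}$$

While (24) holds, the cubic terms differ by at most $C(e^{-2s}+M^2\rho^2)|\Delta|$. Integration of (9) gives

$$|\Delta b|\le CM\delta e^{-s},\qquad |e^{is/\epsilon}\Delta c-i\delta z|\le CM\epsilon\delta.\tag{25}$$

Hence $|\Delta c|\le3\delta$ and $|b|\ge e^{-s}/4$. The growing mode is controlled by the first integral. Subtracting $I(X^+)=0$ from $I(X)=0$ and using (16), we obtain

$$|b||\Delta a|\le C(e^{-3s}|\Delta|+\rho^2).$$

Altogether $|\Delta|\le C(1+Me^{-s})(\delta+\rho^2e^s)$, with $C$ independent of $M$. Choose $s_1$ with $Ce^{-s_1}<1/4$. On $[0,s_1]$, Gronwall's inequality gives $|\Delta|\le M\delta/2$ for large $M$, uniformly in $\epsilon$ because the fast term in (9) is a rotation. If also $M>4C$, the bound (24) improves by a factor of two everywhere. This proves the claim.

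For $|s-T_0|\le1$, Eqs. (16), (25) and $I=0$ give, with relative errors $O(\epsilon)$,

$$b\simeq2e^{-s},\qquad c\simeq i\delta ze^{-is/\epsilon},\qquad a\simeq-\tfrac18\rho^2e^s.\tag{26}$$

Also $(\ln|a/b|)'=2+o(1)$ there. So $|a|=|b|$ at exactly one point $T$ of this interval. This point and the argument $\Phi$ of $ab\bar c^{\,2}$ at $T$ satisfy

$$T=\ln\frac{4\epsilon}{\delta|z|}+O(\epsilon),\qquad \Phi=\frac{2T}{\epsilon}-2\arg z+O(\epsilon).\tag{27}$$

Condition (12) holds at $T$ exactly when $\Phi\in2\pi\mathbb Z$.

*From the gap to the next hump.* Choose $L$ and $\theta$ so that $Y(s)=e^{i\theta}X^-(s-L)$ has the same $a$-component as $X$ at $T$. By (25), $|a(T)|=|b^+(T)|(1+O(\delta))$. Thus $L=2T+O(\delta)$, and (26) gives $\theta=\pi+O(\epsilon)$.

On $[T,L]$ let now $\Delta=X-Y$ and $\tau=s-L$, and put

$$Q=e^{-\tau}|\Delta a|+|\Delta b-e^{T-s}\Delta b(T)|+|\Delta c|.$$

Then $Q(T)\le3\delta$ and $|\Delta|\le Q+\rho^2e^{-\tau}$. While $Q\le\rho$, we have $|X|+|Y|\le Ce^\tau$, and (9) gives

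$$Q(s)\le3\delta+C\int_T^s(e^{s'-L}Q+\rho^2)\,ds'.$$

Hence $Q\le C_1\delta$ throughout, with $C_1$ independent of $C_0$. The equation for $c$ then gives $\Delta c(L)=i\delta ze^{-2iT/\epsilon}+O(\epsilon\delta)$.

At $L$ we have $(|a|-|b|)'=-1+O(\epsilon)$, $c=O(\epsilon^2)$ and $c'=O(\epsilon)$. Changes of $L$ and $\theta$ by $O(\delta)$ therefore restore $a=\bar b$, and alter $c$ only by $O(\epsilon\delta)$. We recover (23) with a constant depending only on $C_1$, which we take as $C_0$. The next hump has label

$$z_{\rm next}=1-ze^{-2iT/\epsilon}+O(\epsilon).\tag{28}$$

No constant depends on the number of preceding humps. The points $T$ and $L$ solve transversal equations, so all these quantities are continuous in $\epsilon$. Along the passage, $U$ is $C^1$-close to the successive rotated sech profiles, and each labelled hump gives exactly one component of $\{|U|>1/2\}$.

Taking $z=1$ shows that $U^-$ always has a second hump. This completes the proof of **(A)**.

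*Closing the orbit.* Write $z_j,T_j,\Phi_j$ for the data of the $j$th hump of $U^-$. By (5) and (27),

$$\Phi_1=\frac2\epsilon\left(\frac{\pi}{2\epsilon}+\ln\frac{2\epsilon^2}{\pi\Gamma}+o(1)\right).$$

For large $n$, let $\epsilon_n$ be the largest root of $\Phi_1=2\pi n$ in $(0,\epsilon_0]$. It gives a double-hump soliton, and inversion of the last formula gives (6). Conversely, the centre of symmetry of any double-hump soliton lies midway between its humps and has $|a|=|b|$. It is therefore $T_1$, and $\Phi_1\in2\pi\mathbb Z$.

Choose an interval $J_1\subset[\epsilon_{n+1},\epsilon_n]$ that $\Phi_1$ maps onto $[2\pi n,2\pi(n+1)]$. We construct nested intervals $J_j$, $j\ge2$, that $|z_j|$ maps onto $[3/4,5/4]$ and on which $|\arg z_j|<\pi$. With $\Psi_j=2T_j/\epsilon-\arg z_j$, Eq. (28) reads

$$z_{j+1}=1-|z_j|e^{-i\Psi_j}+O(\epsilon).$$

We have $\Psi_1=\Phi_1+O(\epsilon)$. For $j\ge2$, (27) shows that both $\Phi_j$ and $\Psi_j$ equal $2\pi n-2\epsilon^{-1}\ln|z_j|+O(1)$ on $J_j$, so each varies by more than $2\pi$. A point with $\Phi_j\in2\pi\mathbb Z$ gives a soliton with $2j$ humps.

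For every $j\ge1$, the factor $e^{-i\Psi_j}$ comes within $O(\epsilon)$ of both $1$ and $-1$ on $J_j$. At the first point $|z_{j+1}|\le1/4+O(\epsilon)$, and at the second $\operatorname{Re}z_{j+1}\ge7/4-O(\epsilon)$. Between them lies a point with $\operatorname{Re}z_{j+1}=1/2$, which gives a soliton with $2j+1$ humps. Between them also lies an interval $J_{j+1}$ that $|z_{j+1}|$ maps onto $[3/4,5/4]$. On it $z_{j+1}$ is never negative, since $|z_{j+1}-1|\le5/4+O(\epsilon)$. The induction continues, and **(B)** follows.

## V. EIGENVALUE FORMULATION FOR THE DYNAMICS OF EMBEDDED SOLITONS

Let $U$ be a double-hump soliton. Translate and rotate it so that $U(-s)=\overline{U(s)}$, with humps at $\pm T$. From now on put

$$\rho=|c(0)|/\epsilon=(\delta/\epsilon)(1+O(\epsilon))\asymp e^{-T},\qquad m(s)=e^{-||s|-T|}.$$

On $\pm s\ge0$ let $\tilde U=e^{\pm i\vartheta}U_1(s\mp T)$, where $\pm\vartheta$ are the phases of the humps. Equations (16), (24) and (25) give

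$$\begin{gathered}|U-\tilde U|+|(U-\tilde U)'|\le C(\epsilon^2m+\rho\mathbf 1_{|s|\le T}),\\ |U|+|U'|\le Cm,\qquad |U''|+|U'''|\le C(m+\rho\epsilon^{-2}\mathbf 1_{|s|\le T}).\end{gathered}\tag{29}$$

The linearization of (3) is $w_\xi=-i\mathcal Lw$, where

$$\mathcal L=P-W,\qquad Ww=4|U|^2w+2U^2\bar w.$$

The operator $\mathcal L$ is real-linear and symmetric for $\langle f,h\rangle=\operatorname{Re}\int f\bar h$. A subscript $\pm$ will restrict this integral to a half-line. The kernel of $\mathcal L$ contains $e_1=iU$ and $e_2=U'$. We study $\mathcal Lw=i\lambda w$ first for real $\lambda$, and complexify afterwards.

*Reduction to four parameters.* Let $\omega(s)$ equal $e^{(s+T)/2}$ for $s<-T$, $1$ for $|s|\le T$, and $e^{(s-T)/2}$ for $s>T$. Put $\|y\|=\sup|y|/\omega$. Let $\mathcal H$ be the inverse of $P$ obtained from (9) by integrating $a$ from $+\infty$ and $b,c$ from $-\infty$. Its kernel is $\frac12e^{-|s|}+O(\epsilon)$, and the oscillatory part is supported in $s>0$. Since $\epsilon T\le C$, it is uniformly bounded in $\|\cdot\|$.

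Fix $\varphi_1,\varphi_2\in C_c^\infty$ dual to $iS,S'$, and put $\varphi_k^\pm=e^{\pm i\vartheta}\varphi_k(s\mp T)$. For $\alpha=(\alpha^\pm_k)\in\mathbb R^4$ let $e_\alpha=\alpha_1^\pm e_1+\alpha_2^\pm e_2$ on $\pm s>0$. We seek $w=e_\alpha+y$ and $\ell\in\mathbb R^4$ such that

$$w=\mathcal H(Ww+i\lambda w+\ell\cdot\varphi),\qquad \langle y,\varphi_k^\pm\rangle=0.\tag{30}$$

The map $(y,\ell)\mapsto(y-\mathcal H(Wy+\ell\cdot\varphi),\langle y,\varphi\rangle)$ is a compact perturbation of the identity. We claim that its inverse exists and is uniformly bounded. Otherwise there is a sequence with $\epsilon\to0$ and $\|y\|+|\ell|=1$ whose images tend to zero. In the frame of either hump, Arzelà–Ascoli gives a bounded local limit $y_\infty$ with

$$\mathcal L_0y_\infty=\ell_1\varphi_1+\ell_2\varphi_2,\qquad \mathcal L_0w:=L_+\operatorname{Re}w+iL_-\operatorname{Im}w.$$

Pairing with $iS$ and $S'$ gives $\ell_1=\ell_2=0$. These two functions span the bounded kernel of $\mathcal L_0$, so orthogonality gives $y_\infty=0$. Since $|W|\le Cm^2$, it follows that $\|Wy\|\to0$ and then $\|y\|\to0$, a contradiction.

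A Neumann series now solves (30). It is a power series in $\lambda$, uniformly convergent and bounded on a disc $|\lambda|\le\lambda_0$ independent of $\epsilon$.

Take $|\alpha|\le1$ and real $|\lambda|\le\rho$. Since $e_k=\mathcal HWe_k$, the function $\mathcal HWe_\alpha-e_\alpha$ is a multiple of $e^s$ for $s<0$ and a combination of $e^{-s}$ and $e^{-is/\epsilon}$ for $s>0$. The coefficients are combinations of the components of $X[e_k](0)$, which are $O(\rho)$. Therefore

$$\|y\|+|\ell|\le C\rho.\tag{31}$$

*The flux through the gap.* On each half-line $Py=F:=Wy+i\lambda w+\ell\cdot\varphi$, and $|F|\le C(\rho m+\rho^2\omega)$. Integrating (9), we find

$$|a[y](0^+)|+|b[y](0^-)|\le C\rho^2T,\qquad |c[y](0^-)|\le C\epsilon^3\rho.\tag{32}$$

The first bound is immediate. For the second, work on $s<0$, where

$$c[y]=i\mu\int_{-\infty}^se^{-i(s-s')/\epsilon}F\,ds'.$$

Put $m_*=m+\rho\epsilon^{-2}\omega$, so that $m_*+\int_{-\infty}^sm_*\le C\omega$. By (29), if $y$ and its first $k\le2$ derivatives are $O(\rho\omega)$, then $F$ and its first $k$ derivatives are $O(\rho m_*)$. The case $k=0$ gives $c[y]=O(\epsilon\rho\omega)$, so $y'=O(\rho\omega)$ by (8). One integration by parts gives $c[y]=O(\epsilon^2\rho\omega)$, so $y''=O(\rho\omega)$. A second gives (32), because $m_*(0)$ is exponentially small.

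Let $j$ be the linearization of $I$ at $U$:

$$j[w]=4(1-i\epsilon)\big(a[w]\bar b+a\overline{b[w]}\big)+2\sigma\operatorname{Re}(\bar c\,c[w])-4|U|^2\operatorname{Re}(\bar Uw).$$

It vanishes on $e_1$ and $e_2$, so $j[w](0)=j[y](0^-)$. Put $p^\pm=\alpha_2^\pm+i\alpha_1^\pm$. At $s=0$ we have $a[e_1]=ia$ and $a[e_2]=a+O(\rho^3)$. Continuity of $X[w]$ then gives $a[y](0^-)=(p^+-p^-)a+O(\rho^2T)$. Using (32) and $I=0$, we obtain

$$j[w](0)=-(1+i\epsilon)\rho^2(p^+-p^-)+O(\epsilon^2\rho^2).\tag{33}$$

The flux vanishes at $\pm\infty$. Linearizing (11) and integrating over either half-line, we also have

$$\mp j[w](0)=2\langle f,e_2\rangle_\pm-2i\langle f,e_1\rangle_\pm,\qquad f=\mathcal Lw=i\lambda w+\ell\cdot\varphi.\tag{34}$$

*The response of one hump.* In the frame of a hump, $\mathcal L=\mathcal L_0+\epsilon\mathcal L_1+O(\epsilon^2)$, where $\mathcal L_1w=-i(w-w'')'-6iSS'\bar w$. Define

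$$\begin{aligned}\chi_1&=\tfrac12(sS)'+i\epsilon\left(\tfrac34sS''+\tfrac32S'+\tfrac12sS\right),\\ \chi_2&=-\tfrac i2sS+\epsilon\left(\tfrac54sS'-\tfrac14S\right).\end{aligned}\tag{35}$$

Then $\mathcal L_0+\epsilon\mathcal L_1$ maps $\chi_1$ to $-U_1$ and $\chi_2$ to $iU_1'$, up to decaying terms of order $\epsilon^2$. This follows from $L_\pm(sh)=sL_\pm h-2h'$, $L_-S=L_+S'=0$ and

$$\begin{gathered}L_+S=-4S^3,\qquad L_-S'=4S^2S',\qquad L_-S''=12SS'^2+4S^2S'',\\ \mathcal L_1[\tfrac12(sS)']=-i\left[s(9SS'^2+3S^2S'')+15S^2S'-S'\right],\qquad \mathcal L_1[-\tfrac i2sS]=S''-S^3.\end{gathered}$$

Translate and rotate $\chi_k$ to either hump, and cut it off smoothly at distance $T/2$. By (29) the resulting functions satisfy $\int_\pm\omega\,|\mathcal L\chi_k^\pm-ie_k|\le C\epsilon^2$. The integrals $\int S^2=2$, $\int sSS'=-1$, $\int S'^2=\frac23$ and $\int sS'S''=-\frac13$ give

$$\big(\langle ie_l,\chi_k^\pm\rangle\big)_{kl}=\mathsf M+O(\epsilon^2),\qquad \mathsf M=\begin{pmatrix}-1/2&\epsilon\\ \epsilon&1/2\end{pmatrix}.$$

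Now $\langle ie_\alpha,e_k\rangle_\pm=O(|U(0)|^2)=O(\rho^2)$, and $\mathcal Ly=f$ on each half-line. With (31) this gives

$$\langle iw,e_k\rangle_\pm=-\langle f,\chi_k^\pm\rangle+O(\epsilon^2\rho)=-\lambda(\mathsf M\alpha^\pm)_k+O(\epsilon^2\rho+|\ell|).$$

Note that $2(\mathsf M\alpha^\pm)_2-2i(\mathsf M\alpha^\pm)_1=(1-2i\epsilon)p^\pm$. Put $h^\pm=2\langle\ell\cdot\varphi,e_2\rangle_\pm-2i\langle\ell\cdot\varphi,e_1\rangle_\pm$, so that $|h^+|+|h^-|\asymp|\ell|$. Equations (33) and (34) first show that $\ell=O(\rho^2)$, and then give

$$h^\pm=(1-2i\epsilon)\lambda^2p^\pm\pm(1+i\epsilon)\rho^2(p^+-p^-)+O(\epsilon^2\rho^2).\tag{36}$$

At leading order this is the linearized interaction law of two NLS solitons [18], in which the separation and the relative phase oscillate at the same frequency. The terms of order $\epsilon$ break this degeneracy.

*The unstable eigenvalue.* Regard $(p^-,p^+)\mapsto(1-2i\epsilon)^{-1}(h^-,h^+)$ as a real $4\times4$ matrix $\mathsf E(\lambda)$. By (36),

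$$\mathsf E(\lambda)=\lambda^2+\rho^2\mathsf G+O(\epsilon^2\rho^2),\qquad \mathsf G=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\otimes\begin{pmatrix}1&-3\epsilon\\3\epsilon&1\end{pmatrix}.\tag{37}$$

The Neumann series extends $\mathsf E$, and the solution of the complexified problem (30), to complex $|\lambda|\le\lambda_0$. The error in (37) is a quadratic polynomial plus $O(|\lambda|^3)$, and it is $O(\epsilon^2\rho^2)$ at $\lambda=0,\pm\rho$. Hence (37) holds on the complex disc $|\lambda|\le2\rho$.

The matrix $\mathsf G$ is normal, with eigenvalues $0,0,2(1\pm3i\epsilon)$. Consider the circle of radius $C_2\epsilon^2\rho$ about $\sqrt2\rho(i+\frac32\epsilon)$, where $C_2$ is large and fixed. It encloses one zero of $\det(\lambda^2+\rho^2\mathsf G)$. On it, the least singular value of $\lambda^2+\rho^2\mathsf G$ exceeds the norm of the error in (37). By the argument principle, $\det\mathsf E$ vanishes at a point

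$$\lambda=\sqrt2\,\rho\left(i+\tfrac32\epsilon+O(\epsilon^2)\right).$$

There $\ell=0$ for some $\alpha\ne0$. The corresponding $w$ is nonzero, since $\langle w,\varphi\rangle=\alpha+O(\epsilon|\alpha|)$. It solves the complexified eigenvalue equation and is $O(e^{s/2})$ at both ends.

It remains to check decay at $+\infty$. The limiting exponents $\nu$ solve $(1\mp i\epsilon\nu)(1-\nu^2)=\pm i\lambda$. Two are close to $1$ and two are close to $-1$. The other two are $\mp i/\epsilon-\mu\lambda+O(\epsilon|\lambda|^2)$, and have negative real part because $\operatorname{Re}\lambda\asymp\epsilon\rho\gg|\lambda|^2$. The growth bound excludes the first two, so $w$ decays exponentially by Levinson's theorem. This proves (7).

*Nonlinear instability.* We follow the usual argument [19]. Equation (3) is locally well posed in the algebra $H^1$. Let $\mathcal A=-i\mathcal L$. By local smoothing [20], $e^{-i\xi P}$ maps $H^1$ boundedly into $L^2(0,1;H^2_{\rm loc})$. Since $W$ decays, the Aubin–Lions lemma and Duhamel's formula show that $e^{\mathcal A}-e^{-iP}$ is compact on $H^1$.

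The spectral radius $e^\gamma>1$ of $e^{\mathcal A}$ is therefore attained by an eigenvalue of $\mathcal A$ with real part $\gamma$, and $\|e^{\xi\mathcal A}\|\le Ce^{3\gamma\xi/2}$. Here constants may depend on the fixed soliton. Let $\mathcal E$ be the span of the real and imaginary parts of a corresponding eigenvector, and take $0\ne w_0\in\mathcal E$. Duhamel's formula gives, for the solution starting at $U+\tau w_0$,

$$\psi=U+\tau e^{\xi\mathcal A}w_0+O(\tau^2e^{2\gamma\xi}),\qquad \|e^{\xi\mathcal A}w_0\|_{H^1}\asymp e^{\gamma\xi},$$

until $\tau e^{\gamma\xi}$ reaches a small fixed value $r_0$.

The family generated from $U$ by phase, translation and $g$ is an embedded three-dimensional manifold, because its mass is proportional to $g^2$. Differentiating the travelling-wave equation along the family shows that its tangent space at $U$ lies in $\ker\mathcal A^2$. This space meets $\mathcal E$ only at zero. The distance from $\psi$ to the family therefore reaches at least $r_0/C-Cr_0^2>0$, however small $\tau$ is. This proves **(C)**, and (2) carries the conclusion to every member of the family.

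Thus membership in a continuous family does not make an embedded soliton of (1) stable, and the linear stability reported in [10] fails for infinitely many families. Our $\epsilon_0$ is not explicit, so the result is compatible with stability of the first few families, which are the ones accessible to computation. We have not determined the stability of the solitons with three or more humps.
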